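\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\im}{im}

\title{Local decoders with constant density and exponential error suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a two-dimensional surface-code quantum computer that has a constant density of bounded-speed classical hardware and a logical error rate $e^{-\Omega(d)}$ in the code distance $d$. The best previous bound under these constraints, due to Selub, Bhardwaj, and Lake, is a stretched exponential. Ours is optimal up to the constant in the exponent, even among global decoders. The same construction decodes every geometrically local stabilizer code of polynomially growing distance in two or more dimensions, with faulty measurements and a constant number of noiseless bits per site. The code need not be translation invariant. For translation-invariant topological codes of linear size $L$, including fracton codes, the memory lifetime is $e^{\Omega(L)}$.
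\end{abstract}

\tableofcontents

\section{Introduction}

A global decoder for the distance-$d$ surface code fails with probability $e^{-\Omega(d)}$ below threshold~\cite{DKLP}. To do so it examines a syndrome history of depth proportional to $d$, so its memory per qubit grows with the code. A local decoder has far less to work with. It is a lattice of small processors that talk only to their neighbors, at a speed comparable to that of the noise.

Selub, Bhardwaj, and Lake (SBL)~\cite{SBL} recently showed that processors of constant size suffice for universal fault-tolerant computation with surface codes. They also decoded every translation-invariant topological stabilizer code of linear size $L$ locally, with $\poly(\log L)$ bits per site. Two gaps remain. First, their error bounds have the form $\exp(-\Omega(L^\alpha))$ for a small $\alpha>0$. Such exponents need not be artifacts of the analysis: for the closely related decoder of Ref.~\cite{Lake}, the true exponent is provably less than one. Second, their constant-density construction relies on the toric code being invariant under coarse-graining. They ask whether codes without this property, such as fracton codes, face a fundamental barrier.

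In this paper, we close both gaps. Locality and constant density cost only a constant factor in the error exponent of the surface code, and they require no algebraic structure in the code beyond local checks.

\subsection{Summary and overview}

\subsubsection{Results}

We use the hardware model of SBL: classical operations are noiseless and synchronous, and the layout of the decoder may vary from site to site. The noise consists of $p$-bounded Pauli and measurement errors. Our decoder is a cellular automaton with a fixed finite alphabet that makes one local update per round of syndrome extraction. Below a constant threshold $p_*$, it has the following guarantees.

\textbf{Memory} (Corollary~\ref{cor:memory}). Take a geometrically local stabilizer code in $D\ge2$ dimensions, and suppose that no cube of side $\ell\ge L^{\Omega(1)}$ supports a non-trivial logical operator. The probability of failure in $T$ rounds is at most
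\[
T\,(p/p_*)^{\Omega(\ell)}.
\]
One may take $\ell=\Omega(L)$ for every translation-invariant topological code, and $\ell=\Omega(d)$ for every two-dimensional code.

\textbf{Computation} (Theorem~\ref{thm:ftqc}). A Clifford$+T$ circuit with $G$ locations runs on distance-$d$ surface codes with $\poly(d)$ overhead and fails with probability at most
\[
G\,(p/p_*)^{\Omega(d)}.
\]
Total error $\epsilon$ therefore needs distance $O(\log(G/\epsilon))$, in place of $O(\log^{1/\alpha}(G/\epsilon))$. The threshold theorem of SBL also assumes independent noise, which ours does not.

These gains have a price. An elementary logical operation takes $\poly(d)$ rounds with a large exponent, where SBL need $O(d)$. Our constants are also very large, and we make no claim of practicality.

\subsubsection{Construction}

A multiscale decoder that guesses wrongly at one scale passes a larger error to the next. If each scale can inflate the error by a constant factor, the result is a stretched exponential. We design a \emph{filter} that inflates the error by a constant factor \emph{in total}. Each of its levels makes two kinds of guesses, and each kind is paid for separately.

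The first kind is \emph{deletion}, which removes a small neutral group of defects surrounded by a much larger empty buffer. A deletion can do harm only if an undetected error crosses the buffer. The buffer then contains far more physical faults than the width of the correction. We arrange for level $k$ to cost $O(2^{-k})$ per fault. This leads to length scales whose logarithms grow like the Fibonacci numbers. The noise can still be clustered on such scales because the golden ratio is less than two.

The second kind is \emph{compression}, which keeps the memory bounded. When a cell of side $2^k$ holds too many defects, we push them to its surface by linear algebra. We do this only when it at least halves their number, so the defects that disappear pay for the width of the cell. Level $k$ then needs only $O((k+1)2^{-k})$ bits per site, whatever the code and whatever the noise.

After about $\log_2\log_2L$ levels, the probability that $s$ faults survive in a region of polynomial size is $(O(p))^{s}$. A final stage removes the remaining error whenever its width is less than a constant times $\ell$. It solves one erasure problem for each shift of a coarse grid and takes a majority vote.

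\subsection{Comparison with prior work}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{decoder}&\textbf{codes}&\textbf{bits per site}&\textbf{proven lifetime}\\
\midrule
Balasubramanian et al.~\cite{BDL}&2D toric&$\Theta(\log L)$&$\exp\Omega(L^\alpha)$\\
Lake~\cite{Lake}&mobile point defects&$\poly(\log L)$&$\exp\Omega(L^\alpha)$\\
SBL~\cite{SBL}&toric and surface&$O(1)$&$\exp\Omega(L^\alpha)$\\
SBL~\cite{SBL}&translation-invariant&$\poly(\log L)$&$\exp\Omega(L^\alpha)$\\
\midrule
\textbf{this work}&surface, translation-invariant&$O(1)$&$\exp\Omega(L)$\\
\textbf{this work}&any local code, $\ell\ge L^{\Omega(1)}$&$O(1)$&$\exp\Omega(\ell)$\\
\bottomrule
\end{tabular}
\caption{Local decoders for topological stabilizer codes with faulty measurements. The exponent $\alpha<1$ differs from row to row.}
\end{table}

\textbf{Hierarchical local decoders.} The closest work is that of SBL, which descends from Harrington's decoder~\cite{Harrington}. We borrow its quantum architecture, its practice of passing unresolved defects up a hierarchy, and its layout on sparse streets. Spreading a level's memory over a block was suggested in Ref.~\cite{BDMT}. Sweeping defects to the side of a box and testing neutrality by linear algebra go back to Bravyi and Haah~\cite{BH}. The constructions of Refs.~\cite{BDL,DST} tolerate classical noise, which ours does not; the second uses concatenated codes.

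\textbf{Codes with confined syndromes.} Toom's rule gives the four-dimensional toric code an exponential lifetime; see Ref.~\cite{DOA}, which builds on work of Ahn. Midha et al.~\cite{MGA} obtain exponential suppression for linearly confined codes with a decoder whose windows grow adaptively. Both rely on large errors having large syndromes, which fails for the surface code.

\textbf{Global decoders and predecoders.} Matching gives exponential suppression for the surface code~\cite{DKLP} and for two-dimensional translation-invariant codes~\cite{Tan}. The bounds proved for the renormalization-group and union-find decoders have sublinear exponents~\cite{BH,YLY}. Local predecoders such as that of Ref.~\cite{SBB} reduce the typical load on a global decoder. Our filter is a multilevel predecoder with worst-case bounds on both its load and the damage it does.

\textbf{Techniques.} Our clustering follows G\'acs~\cite{Gacs}, with rapidly growing scales as in Durand, Romashchenko, and Shen~\cite{DRS}. The counting in Lemma~\ref{lem:tail} is in the spirit of the entropy estimates of Fr\"ohlich and Spencer~\cite{FS}. The final stage adapts the shifting technique from approximation algorithms~\cite{HM} and uses algorithms of Mulmuley~\cite{Mulmuley} and Berkowitz~\cite{Berkowitz}. The main new ingredient is the linear damage bound, Theorem~\ref{thm:damage}.

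\subsection{Outlook}

We do not know whether exponential suppression at constant density is compatible with $O(d)$ rounds per operation, with a homogeneous layout, or with noisy classical bits. In three or more dimensions the distance can be much larger than $\ell$, and there our exponent need not be optimal.

\subsection{Structure of paper}

Section~\ref{sec:prelim} sets up the decoding problem and clusters the noise. Section~\ref{sec:filter} analyzes the filter, and Section~\ref{sec:final} describes the final stage. Section~\ref{sec:layout} implements both as a cellular automaton. Section~\ref{sec:memory} proves the error bound and applies it to memories. Section~\ref{sec:ftqc} treats computation.

\section{Preliminaries}\label{sec:prelim}

In this section, we define a class of decoding problems that covers both memories and lattice surgery. We then prove the two probabilistic facts that we need.

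\subsection{Cellular automata and decoding problems}

Fix integers $D\ge2$ and $q\ge1$. Constants depend only on $D$ and $q$ unless we say otherwise. Let $L$ be a sufficiently large power of two, and let $\Lambda$ be a $D$-dimensional torus whose side lengths are multiples of $L$. Open boundaries are obtained by leaving sites empty. Distances are measured in the $\ell_\infty$ norm. A \emph{$k$-cell} is a cube of side $2^k$ with its corner in $2^k\Z^D$. All linear algebra is over $\F_2$.

Time is counted in rounds and divided into \emph{epochs} of $T_*=16L^{\kappa+1}$ rounds. The integer constant $\kappa\ge2$ is fixed in Section~\ref{sec:layout}. The passage from one epoch to the next is a \emph{switch}.

\begin{definition}[decoding problem]\label{def:problem}
Each site carries at most $q$ rows, called \emph{checks}, and at most $q$ columns of a matrix $H_t$. This matrix is constant during each epoch, and its non-zero entries join sites at distance at most $1$. A \emph{chain} is a finitely supported pair $g=(e,\mu)$, where $e(t)$ is a vector on the columns and $\mu(t)$ is a vector on the checks. Its non-zero entries are its data and measurement \emph{faults}. Its boundary is
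\begin{equation}\label{eq:boundary}
(\partial g)(t)=H_te(t)+\mu(t)+\mu(t-1).
\end{equation}
The non-zero entries of $\partial g$ are \emph{defects}, and $g$ is a \emph{cycle} if it has none. A check may be \emph{sealed} at a switch, which means that in every chain $\mu$ must vanish on it in the last round before the switch. We require the following.
\begin{enumerate}[label=(P\arabic*)]
\item Either the problem is \emph{static}, meaning that $H_t$ never changes and nothing is sealed, or every $H_t$ is surjective.
\item Rows and columns are partitioned into \emph{patches}, and each cube of side $L$ meets at most $q$ patches. In odd epochs, disjoint pairs of patches may be joined. A \emph{unit} of an epoch is a joined pair or an unjoined patch. Units have diameter at most $L$, and $H_t$ is block diagonal with respect to them.
\end{enumerate}
\end{definition}

In a memory there is one patch, $H_t$ is the check matrix, and \eqref{eq:boundary} is the difference of consecutive measured syndromes.

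\begin{definition}[noise]
A random set $N\subseteq\Lambda\times\{0,\dots,T-1\}$ is \emph{$p$-bounded} if $\Pr[A\subseteq N]\le p^{|A|}$ for every set $A$. The physical error is any chain $f$, supported at times $t\ge0$, each of whose faults is within distance $10$ of a point of $N$ in space and time.
\end{definition}

This definition includes phenomenological noise and Pauli faults in local syndrome-extraction circuits of constant depth, after rescaling $p$ by a constant.

A \emph{decoder} is a nearest-neighbor cellular automaton on $\Lambda$ that updates once per round. Its alphabet and rule do not depend on $L$, and its layout is written in its initial configuration. Each site receives its own entries of $\partial f$. It also receives the local description of the problem (its entries of $H_t$, seals, and joins) and the epoch number modulo $8$. For a memory, this extra input is not needed.

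We will often coarse-grain time. Divide the rounds into \emph{ticks} of a length that divides $T_*$. Chains with one time step per tick are defined as above, and we locate a tick at its last round. The map $\pi$ from shorter to longer ticks sums $e$ over each long tick and keeps the last value of $\mu$. On defects, it sums over each long tick. Equation~\eqref{eq:boundary} telescopes to give $\partial\pi=\pi\partial$.

A chain whose ticks are whole epochs is an \emph{epoch chain}, and we write $\bar g$ for the epoch chain obtained from $g$. An epoch cycle is \emph{$\ell$-small} if it is supported in a cube of side $\ell$ and involves only $e(i)$, $\mu(i)$, and $e(i+1)$ for a single $i$. The task of the decoder is to determine $\bar f$ up to a sum of $\ell$-small cycles.

\subsection{Clustering}

Define length scales $\lambda_k$, time scales $\tau_k$, and the number of levels $K$ by
\[
\lambda_{-1}=1,\quad\lambda_0=2^{10},\quad\lambda_{k+1}=2^{k+10}\lambda_k\lambda_{k-1},\qquad
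\tau_k=\lambda_{k+1}^{\kappa},\qquad K=\lceil\log_2\log_2L\rceil .
\]
All the scales are powers of two, and
\begin{equation}\label{eq:ratios}
\lambda_k\ge2^{10}\lambda_{k-1},\qquad\tau_{k+1}/\tau_k\ge2^{k+11}\lambda_k .
\end{equation}
The numbers $\log_2\lambda_k+k+12$ obey the Fibonacci recursion. Hence $\log\lambda_k$ and $\log\tau_k$ are $O(\phi^k)$, where $\phi<2$ is the golden ratio. In particular, $\lambda_K$ and $\tau_K$ are $L^{o(1)}$.

Give spacetime the metrics
\[
\delta_k\bigl((x,t),(x',t')\bigr)=\max\left\{\frac{\dist(x,x')}{\lambda_k},\frac{|t-t'|}{8\tau_k}\right\},
\]
which satisfy $\delta_{k+1}\le2^{-10}\delta_k$. A $\delta_k$-ball of radius $13$ has at most $V_k=209\tau_k(27\lambda_k)^D$ points, and
\begin{equation}\label{eq:summable}
\sum_{k\ge0}2^{-k}\log V_k<\infty .
\end{equation}

\begin{definition}[clustering]
A \emph{$k$-component} of a set is a connected component of the graph that joins its points at $\delta_k$-distance at most $1$. Let $N_0=N$. A \emph{$k$-cluster} is a $(k+1)$-component of $N_k$ whose $\delta_k$-diameter is at most $12$. The set $N_{k+1}$ is obtained from $N_k$ by removing all $k$-clusters.
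\end{definition}

The $(k+1)$-components of $N_{k+1}$ are thus exactly the $(k+1)$-components of $N_k$ that are not clusters.

A point survives many levels only if it has many neighbors. To express this, call $\{u\}$ a \emph{$0$-tree} rooted at $u$. A \emph{$(j+1)$-tree} rooted at $u$ is the union of two $j$-trees, rooted at $u$ and at a point $v$ with $\delta_j(u,v)>6$ and $\delta_{j+1}(u,v)\le2$.

\begin{lemma}[branching]\label{lem:tree}
A $j$-tree has $2^j$ points, all within $\delta_j$-distance $3$ of its root. The number of $j$-trees with a given root is at most $C^{2^j}$ for a constant $C$. If $A$ is a union of $k$-components of $N_k$ and $j\le k$, then every $u\in A$ is the root of a $j$-tree contained in $A$.
\end{lemma}

\begin{proof}
The first claim follows by induction, since the two subtrees lie in disjoint balls and $2+3\cdot2^{-10}\le3$. The number $a_j$ of trees satisfies $a_{j+1}\le V_{j+1}a_j^2$, so $2^{-j}\log a_j$ is bounded by \eqref{eq:summable}.

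For the last claim, downward induction on $j$ shows that $A$ is a union of $(j+1)$-components of $N_{j+1}$ for every $j<k$. The component containing $u$ has $\delta_j$-diameter greater than $12$, so it contains a path from $u$ that leaves the $\delta_j$-ball of radius $6$. The first point $v$ outside that ball has $\delta_{j+1}(u,v)\le6\cdot2^{-10}+1\le2$. Induction on $j$ now gives the trees.
\end{proof}

The usual sparsity theorem bounds the probability that any point survives. We need the probability that many do.

\begin{lemma}[exponential tail]\label{lem:tail}
Let $W$ be a set of at most $L^a$ spacetime points, and let $N(W)$ be the union of the $K$-components of $N_K$ that meet $W$. There is a constant $C_a$ such that, for $p\le1/(2C_a)$ and $s\ge1$,
\[
\Pr\bigl[|N(W)|\ge s\bigr]\le2(C_ap)^s .
\]
\end{lemma}

\begin{proof}
We show that $N(W)$ has at most $C_a^s$ possible values $A$ of each size $s$. Each is contained in $N$ with probability at most $p^s$, so the lemma follows by summing over sizes.

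For $j\le K$, choose a maximal subset $A_j\subseteq A$ whose points are at pairwise $\delta_j$-distance greater than $6$. The $j$-trees rooted at these points are disjoint, so $|A_j|\le s2^{-j}$. By maximality, every point of $A$ is within $\delta_j$-distance $6$ of $A_j$.

We first count the choices of $A_K$. Join two of its points if their $\delta_K$-distance is at most $13$. Every point of $A$ is connected to $W$ by a path in $A$ with steps of $\delta_K$-length at most $1$. Hence each component of the graph on $A_K$ has a point within distance $6$ of $W$. Traverse each component depth-first from such a point. This describes $A_K$ by at most $2|A_K|$ symbols, each of which is a starting point, a displacement, or an instruction to backtrack. Allowing for a blank symbol, there are at most $(4|W|V_K)^{2s2^{-K}}$ descriptions. This is $2^{O(s)}$ because $2^K\ge\log_2L$.

Next, a set of size at most $bV$ has at most $V^b(1+1/V)^{bV}\le(3V)^b$ subsets of size at most $b$. Given $A_{j+1}$, there are therefore at most $(3V_{j+1})^{s2^{-j}}$ choices of $A_j$. Given $A_0$, there are at most $(3V_0)^s$ choices of $A$. The product of these bounds is $2^{O(s)}$ by \eqref{eq:summable}.
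\end{proof}

\section{A streaming filter with linear damage}\label{sec:filter}

In this section, we define the filter and bound the error it leaves behind. We postpone its local implementation to Section~\ref{sec:layout}.

\subsection{Definitions}

A \emph{$k$-tick} is a tick of $\tau_k$ rounds, and a \emph{$k$-chain} is a chain with such ticks. Let $x_0$ be $\partial f$ coarse-grained to $0$-ticks. For $0\le k<K$, level $k$ of the filter receives a stream of defects $x_k$, indexed by $k$-ticks. It produces a stream $x_{k+1}$ and a correction, which is a $(k+1)$-chain.

The \emph{core} of a cell is the set of its sites at distance at least $3$ from its complement. A $k$-cell has at most
\[
w_k=4Dq\,2^{k(D-1)}
\]
checks outside its core. Since $D\ge2$, we have $w_k\ge D2^k$. A pattern of defects is \emph{valid} on a cell if it agrees on the core with some vector in $\im H_t$. By (P1), this notion does not depend on $t$. Invalid patterns arise only when the code has redundant checks and measurements are faulty.

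Level $k$ keeps a pattern $y$ of pending defects, which is initially zero. It acts as follows.
\begin{enumerate}
\item \emph{Intake.} At each $k$-tick $t$, add $x_k(t)$ to $y$.
\item \emph{Compression.} After each intake, consider every $k$-cell in which $y$ has at least $2w_k$ defects. Find $e$, supported within distance $1$ of the core, with $H_te=y$ on the core. Add $H_te$ to $y$ and record $e$ as a data correction.
\item \emph{Release.} At the end of each $(k+1)$-tick $j$, consider every $(k+1)$-cell $Q$. If $y$ is valid on $Q$, set $z(j)|_Q=y|_Q$ and clear $y|_Q$. Otherwise set $z(j)|_Q=0$, keep $y|_Q$, and record the measurement correction $\mu(j)|_Q=y|_Q$.
\end{enumerate}

The last step needs some geometry. A \emph{box} is the product of a $(k+1)$-cell $Q$ and a $(k+1)$-tick $j$. It is \emph{active} if it contains a defect of $x_k$, or if $y|_Q\ne0$ when $j$ begins. Two active boxes are \emph{linked} if their cells are within distance $\lambda_{k+1}/2$ and their tick numbers differ by at most $4$. A \emph{group} is a connected component of active boxes under linking.

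A group $\Gamma$ is \emph{compact} if the union of its cells has diameter at most $14\lambda_k$ and its first and last ticks satisfy $j_+-j_-\le1$. In that case, let $U_\Gamma(a,b)$ consist of the sites within distance $a$ of its cells, during the ticks $j_--b,\dots,j_++b$.
\begin{enumerate}[resume]
\item \emph{Deletion.} For each compact group $\Gamma$, look for a $(k+1)$-chain in $U_\Gamma(14\lambda_k,1)$ with boundary $z|_\Gamma$. If one exists, record it and erase $z|_\Gamma$; we then call $\Gamma$ \emph{deleted}. What remains of $z$ is $x_{k+1}$.
\end{enumerate}
Linear systems are solved by a fixed deterministic rule.

\begin{lemma}[bounded load]\label{lem:load}
The system in step 2 always has a solution, and no correction violates a seal. Each compression changes $y$ only inside its cell and lowers the number of defects by at least $w_k$. After step 2, every $k$-cell contains fewer than $2w_k$ defects of $y$. The same bound holds for $z(j)$ and $x_{k+1}(j)$.
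\end{lemma}

\begin{proof}
The pattern $x_k(t)$ is valid on every $k$-cell. For $k=0$ the cores are empty. For $k>0$, steps 3 and 4 of the previous level output either zero or a valid pattern on each $k$-cell. Validity is preserved by addition and by clearing a cell, so $y$ is always valid on every $k$-cell.

Thus some $e$ has $H_te=y$ on the core, and we may discard its entries at distance greater than $1$ from the core. Then $H_te$ is supported in the cell, and at most $w_k$ defects remain there. This gives the bounds. Finally, if there are seals then every pattern is valid by (P1), so step 3 records nothing.
\end{proof}

Let $h_\Gamma$ be the sum of everything recorded for the group $\Gamma$ in steps 2--4. A pattern kept in step 3 passes to the next box, which is active and in the same group. Comparing what enters and leaves $y$ therefore gives
\begin{equation}\label{eq:group}
\partial h_\Gamma=\pi(x_k|_\Gamma)+x_{k+1}|_\Gamma .
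\end{equation}
The correction made by level $k$ is $\sum_\Gamma h_\Gamma$.

\subsection{Linear damage}

We measure errors by their shadows on the coordinate axes. The \emph{width} of a set of sites is the sum of the sizes of its $D$ coordinate projections. The \emph{footprint} of a chain $g$ is the set of sites that carry a fault of $g$ or a defect of $\partial g$ at some time, and $\width(g)$ is the width of this set. Define the potential
\[
\Psi(g)=\width(g)+|\partial g| ,
\]
where $|\partial g|$ is the number of defects. It is subadditive and does not increase under $\pi$.

We say that two spacetime points are \emph{within $(a,b)$} if they are at most $a$ sites and $b$ rounds apart.

\begin{theorem}[linear damage]\label{thm:damage}
There is a constant $C_0$ such that the following holds for every $N$, every $f$, and every $k\le K$. Each $k$-component $A$ of $N_k$ can be assigned a $k$-chain $g_k^A$ with these properties.
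\begin{enumerate}[label=(\alph*)]
\item The sum $g_k=\sum_Ag_k^A$ has boundary $x_k$. After coarse-graining, it equals $f$, plus the corrections of all levels $j<k$, plus a sum of \emph{discarded cycles}. A cycle discarded at level $j$ is a $(j+1)$-chain lying within $\delta_{j+1}$-distance $1/2$ of a single point of $N_j$.
\item Every fault of $g_k^A$ is within $(15\lambda_{k-1},4\tau_k)$ of a point of $A$, which we call its \emph{witness}.
\item $\Psi(g_k^A)\le\bigl(C_0+43D\sum_{j<k}2^{-j}\bigr)|A|$.
\end{enumerate}
In particular, $\width(g_K^A)\le C_1|A|$, where $C_1=C_0+86D$.
\end{theorem}

\begin{proof}
For $k=0$, assign each fault of $f$ to a point of $N$ within distance $10$. Let $g_0^A$ be the coarse-graining of the faults assigned to $A$. Each point receives a bounded number of faults, so (a)--(c) hold.

Suppose the theorem holds for some $k<K$. From now on, $A$ denotes a $(k+1)$-component of $N_k$. Let $g^A$ be the sum of the chains assigned to the $k$-components inside $A$.

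\medskip\noindent\textbf{Step 1: different components do not interact.}
Write $g_k=(e,\mu)$. Suppose that step 3 keeps a non-zero pattern on $Q$ at the end of a $k$-tick $t$. Then the problem is static, and the total input so far is
\[
\sum_{t'\le t}x_k(t')=H\sum_{t'\le t}e(t')+\mu(t).
\]
The pattern $y$ differs from this total by compressions and earlier releases, all of which are valid on $Q$. Since $y$ is not valid on $Q$, we conclude that $\mu(t)|_Q\ne0$.

Consequently, for every active box there is a fault of $g_k$ within distance $1$ of its cell, either during its tick or in the $k$-tick just before. In particular, there are finitely many active boxes. We have $15\lambda_{k-1}+1+2^{k+1}\le\lambda_k$, so (b) shows that
\begin{equation}\label{eq:box}
\text{every active box lies within $(\lambda_k,2\tau_{k+1})$ of a point of $N_k$.}
\end{equation}
For two equal or linked boxes, any such points are within $(\lambda_{k+1}/2+2\lambda_k,\,8\tau_{k+1})$ of each other, and hence in the same $(k+1)$-component. Each group therefore belongs to a unique $A$. By (b), the chains $g^A$ have disjoint boundaries, and $\partial g^A$ is the restriction of $x_k$ to the groups of $A$.

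We may now treat one component $A$ at a time. Write $g=g^A$.

\medskip\noindent\textbf{Step 2: clusters are eliminated.}
Suppose that $A$ is a $k$-cluster, so its points are within $(12\lambda_k,96\tau_k)$ of one another. The ticks of the faults of $g$, together with the $k$-ticks that follow them, span at most $105\tau_k<\tau_{k+1}$ rounds. So these faults and all active boxes of $A$ lie in two consecutive $(k+1)$-ticks.

If $A$ has no active box, then $\pi g$ is a cycle, and we discard it. Otherwise, \eqref{eq:box} shows that its active boxes form a single compact group $\Gamma$, and that $\pi g$ lies in $U_\Gamma(14\lambda_k,1)$. Adding to $\pi g$ the corrections of steps 2 and 3 gives a chain in this region with boundary $z|_\Gamma$. Hence $\Gamma$ is deleted. By \eqref{eq:group}, $\pi g+h_\Gamma$ is a cycle, and we discard it. In both cases the cycle lies within $(\lambda_{k+1}/2,4\tau_{k+1})$ of a point of $A$, as (a) requires.

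\medskip\noindent\textbf{Step 3: each deletion is harmless or paid for.}
Now suppose that $A$ is not a cluster. For a deleted group $\Gamma$ of $A$, define the buffers
\[
B_\Gamma=U_\Gamma(\lambda_{k+1}/8,1),\qquad B^+_\Gamma=U_\Gamma(\lambda_{k+1}/5,2).
\]
Since $2\lambda_{k+1}/5+28\lambda_k\le\lambda_{k+1}/2$, the definition of linking has two consequences. Every active box that meets $B^+_\Gamma$ belongs to $\Gamma$, and the sets $B^+_\Gamma$ of different deleted groups are disjoint.

Call two faults of $g$ adjacent if their boundaries share a defect. Adjacent faults are within $(2,\tau_k)$, and different connected pieces of $g$ have disjoint boundaries. Let $g_\Gamma$ be the sum of the pieces that have a defect in $\Gamma$. We call $\Gamma$ \emph{harmless} if $g_\Gamma$ lies in $B_\Gamma$, and \emph{costly} otherwise.

If $\Gamma$ is harmless, then the defects of $g_\Gamma$ are defects of $x_k$ in $B^+_\Gamma$, so $\partial g_\Gamma=x_k|_\Gamma$. By \eqref{eq:group}, $\pi g_\Gamma+h_\Gamma$ is a cycle, and we discard it. It lies in $B_\Gamma$, and hence within $(\lambda_{k+1}/2,4\tau_{k+1})$ of a point of $A$.

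If $\Gamma$ is costly, take a path of adjacent faults that starts at a defect in $\Gamma$, and stop it when it first leaves $B_\Gamma$. Its ends are at least $\lambda_{k+1}/8-1$ sites apart or at least $\tau_{k+1}$ rounds apart. All of its witnesses lie in $B^+_\Gamma$. Now, if a real sequence has steps of size at most $\sigma$ and stays within $a$ of a set of $b$ numbers, its range has length at most $b(2a+\sigma)$. We apply this to the distance from the start of the path, or to the time coordinate. By (b), the definition of $\lambda_{k+1}$, and \eqref{eq:ratios},
\[
|A\cap B^+_\Gamma|\ \ge\ \min\left\{\frac{\lambda_{k+1}/8-1}{30\lambda_{k-1}+2},\ \frac{\tau_{k+1}}{9\tau_k}\right\}\ \ge\ 2^k\lambda_k .
\]
The buffers are disjoint, so at most $|A|/(2^k\lambda_k)$ groups are costly. The footprint of each $h_\Gamma$ has diameter at most $42\lambda_k$. Therefore
\begin{equation}\label{eq:costly}
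\sum_{\Gamma\text{ costly}}\width(h_\Gamma)\le43D\,2^{-k}|A| .
\end{equation}

\medskip\noindent\textbf{Step 4: compression pays for itself.}
With sums running over the groups of $A$, define
\[
g_{k+1}^A=\pi\Bigl(g+\sum_{\Gamma\text{ harmless}}g_\Gamma\Bigr)+\sum_{\Gamma\text{ costly}}h_\Gamma+\sum_{\Gamma\text{ not deleted}}h_\Gamma .
\]
This differs from $\pi g+\sum_\Gamma h_\Gamma$ by the cycles discarded in Step 3. Together with Step 2 and \eqref{eq:group}, this proves (a).

Corrections lie in active boxes or in the regions $U_\Gamma(14\lambda_k,1)$. By \eqref{eq:box}, each of their faults is within $(15\lambda_k,4\tau_{k+1})$ of a point of $A$. The same holds for the first term by induction, which proves (b).

For (c), let $n_c$ be the number of compressions in the groups of $A$ that are not deleted. The first term is obtained from $g$ by removing whole pieces and coarse-graining, so its footprint lies in that of $g$. A pending defect always sits either at the site of an input defect or in a compressed cell. The footprint of the third term therefore lies in that of $g$ together with $n_c$ cells of side $2^k$. By \eqref{eq:costly} and Lemma~\ref{lem:load},
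\begin{align*}
\width(g_{k+1}^A)&\le\width(g)+D2^kn_c+43D\,2^{-k}|A|,\\
|\partial g_{k+1}^A|&\le|\partial g|-w_kn_c .
\end{align*}
Since $w_k\ge D2^k$, adding these gives $\Psi(g_{k+1}^A)\le\Psi(g)+43D\,2^{-k}|A|$. Subadditivity of $\Psi$ and the inductive hypothesis now give (c).
\end{proof}

\section{Decoding the filtered syndrome}\label{sec:final}

In this section, we show how to correct any error of small width in polynomial time, with a constant number of bits per site. We then use this to define the final stage.

Call a matrix \emph{local} if it has $O(1)$ rows and columns at each site of a region of diameter $O(L)$, and its non-zero entries join sites at distance at most $1$. We assume that its entries can be looked up.

\subsection{Linear algebra in linear space}

\begin{lemma}[local linear systems]\label{lem:solve}
For a local matrix $M$, one can find a solution of $Mu=s$, or determine that none exists, in $\poly(L)$ time with $O(L^D)$ bits of memory.
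\end{lemma}

\begin{proof}
It suffices to decide solvability, since we can then fix the unknowns one at a time, preferring the value zero.

We first shrink the system. Tile the region with cells of side $\rho=\Theta(\log L)$. An equation is \emph{outer} if it lies in the outermost layer of its cell, and \emph{inner} otherwise. The inner equations of a cell $B$ involve only its own unknowns, and those unknowns appear in $O(\rho^{D-1})$ outer equations. If the inner equations of some cell are inconsistent, we are done. Otherwise, the possible contributions of $B$ to the outer equations form an affine space $v_B+\im M_B$, with $M_B$ of size $O(\rho^{D-1})$. The system is solvable exactly when
\[
\sum_B(v_B+M_Bu_B)=s_{\mathrm{outer}}
\]
is solvable. This new system has size $O(L^D/\log L)$. We do not store it. Any entry can be recomputed by Gaussian elimination within a cell, using $\poly(\log L)$ bits.

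Solvability is decided by comparing two ranks. Replacing a matrix $J$ by $\left(\begin{smallmatrix}0&J\\J^{\mathsf T}&0\end{smallmatrix}\right)$ doubles its rank, so it remains to find the rank of a symmetric $b\times b$ matrix $S$ with $b=O(L^D/\log L)$. We use Mulmuley's theorem~\cite{Mulmuley}: if $X=\operatorname{diag}(1,\xi,\dots,\xi^{b-1})$ for an indeterminate $\xi$, then $b-\operatorname{rank}S$ is the multiplicity of zero as a root of the characteristic polynomial of $XS$. The coefficients of this polynomial have degree less than $b^2$ in $\xi$. We can tell which of them vanish by substituting $b^2$ distinct elements of an extension field, one after another. Each field element takes $O(\log L)$ bits.

For each substitution we use the recursion of Ref.~\cite{Berkowitz}. Let $E_j$ be the leading $j\times j$ block of $XS$, with characteristic polynomial $\chi_j$, and write $E_{j+1}=\left(\begin{smallmatrix}E_j&v\\v'&a\end{smallmatrix}\right)$. By the Schur complement formula, $\chi_{j+1}(\theta)$ is the polynomial part of
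\[
\chi_j(\theta)\Bigl(\theta-a-\sum_{i=0}^{j-1}v'E_j^iv\,\theta^{-i-1}\Bigr).
\]
Repeated matrix--vector products evaluate this in polynomial time with $O(b)$ field elements. The total memory is $O(b\log L)=O(L^D)$ bits.
\end{proof}

\subsection{Shifted walls}

\begin{lemma}[errors of small width]\label{lem:shift}
Let $M$ be local and $16\le\ell\le L/2$. There is an algorithm using $\poly(L)$ time and $O(L^D)$ bits with the following property. If the support of $u$ has width less than $\ell/16$, then on input $Mu$ it returns $\hat u$ such that $u+\hat u$ is a sum of vectors in $\ker M$, each supported in a cube of side $\ell$. On input zero it returns zero.
\end{lemma}

\begin{proof}
Let $r$ be the power of two with $\ell/4<r\le\ell/2$. Let $Z$ be the span of the kernel vectors supported in cubes of side $2r$ with corners in $r\Z^D$. Each site lies in $2^D$ such cubes. Membership in $Z$ is therefore a local linear system, with one unknown vector per cube.

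For each of the $r/2$ offsets $a\in\{0,2,\dots,r-2\}$, let the \emph{wall} $G_a$ consist of the sites with some coordinate congruent to $a$ or $a+1$ modulo $r$. Use Lemma~\ref{lem:solve} to look for $u_a$ that vanishes on $G_a$ and satisfies $Mu_a=Mu$. Return the first $u_a$ such that $u_a+u_{a'}\in Z$ for more than half of all offsets $a'$. If there is none, return zero. Candidates are recomputed when needed, so only two are stored at a time.

Each coordinate value taken by the support of $u$ rules out one offset. Since the width is less than $r/4$, the vector $u$ vanishes on $G_a$ for more than half of the offsets. For each such offset, $u_a$ exists, and $u+u_a$ is a kernel vector that vanishes on $G_a$. The complement of $G_a$ consists of cubes of side $r-2$ at mutual distance at least $3$, so no row of $M$ touches two of them. The restriction of $u+u_a$ to each cube is thus a kernel vector, and $u_a\in u+Z$. The coset $u+Z$ has a strict majority, so the returned vector belongs to it.
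\end{proof}

\subsection{The final stage}

Divide each epoch into $16L$ \emph{periods} of $L^\kappa$ rounds. In each epoch, the \emph{checkpoint} of a unit is the first period in which $x_K$ has no defect on that unit.

Consider the switch between epochs $i$ and $i+1$, with matrices $H^-$ and $H^+$. Let $U$ be a unit of whichever of the two epochs is odd; it is a union of units of the other. For each check of $U$, let $s^-$ be the sum of $x_K$ over the part of epoch $i$ after its unit's checkpoint. Let $s^+$ be the sum over the part of epoch $i+1$ before its unit's checkpoint. The final stage applies the algorithm of Lemma~\ref{lem:shift} to the local system
\begin{equation}\label{eq:junction}
H^-e^-+\mu=s^-,\qquad H^+e^++\mu=s^+
\end{equation}
on $U$, with the sealed entries of $\mu$ omitted. It records the answer as corrections to $e(i)$, $\mu(i)$, and $e(i+1)$. If a checkpoint is missing, it records nothing.

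The output $\hat f$ of the decoder is the epoch chain obtained by summing the corrections of the filter and of the final stage.

\section{Constant-density layout}\label{sec:layout}

In this section, we implement the decoder as a cellular automaton. Each level has polynomially many rounds for each of its steps, so slow sequential machines suffice. We need only ensure that all levels can share the lattice without blocking one another.

A \emph{processor} of a $j$-cell is a Turing machine with a fixed program and a constant number of tapes of length $2^j$.

\begin{lemma}[shared memory]\label{lem:access}
A cellular automaton with a fixed alphabet can host a constant number of processors in every $j$-cell, for all $1\le j\le\log_2L$ at once. Each processor can read, write, or toggle any stored bit in its own or an adjacent $j$-cell within $2^{O(j)}$ rounds, whatever the other processors do.
\end{lemma}

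\begin{proof}
The \emph{cross} of a $j$-cell is the set of its sites with some coordinate congruent to $2^{j-1}$ modulo $2^j$. A coordinate satisfies this congruence for at most one $j$, so each site lies in at most $D$ crosses. Since $D\ge2$, a cross is connected and contains a line of $2^j$ sites. It also touches the crosses of its $2^D$ subcells and those of the $j$-cells that share a face with it.

On that line we place the processors of the cell and one more machine, its \emph{relay}. The \emph{clients} of a relay are the relay of the parent cell and the processors of the same and adjacent $j$-cells. Each client is connected to it by a private wire along the crosses. Every cross carries a constant number of machines and wires, so the alphabet is finite.

A request consists of an operation and an address of $O(j)$ bits. Each client has at most one request outstanding, which waits in its own buffer on the relay's line. The relay serves its clients in cyclic order. It forwards a request to the appropriate subcell, waits for the answer, and returns it. A single site answers directly.

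A relay waits only for smaller cells, so there is no deadlock. The worst-case response times satisfy $S_j\le C(S_{j-1}+2^{O(j)})$, where $C$ bounds the number of clients. Hence $S_j=2^{O(j)}$.
\end{proof}

\begin{proposition}[local implementation]\label{prop:layout}
For a sufficiently large constant $\kappa$, there is a decoder that computes $\hat f$. The entries for epoch $i$ are available at their own sites by the end of epoch $i+2$.
\end{proposition}

\begin{proof}
\textbf{Memory.} Give level $k$ a constant number of bits at each site whose first coordinate is an odd multiple of $2^{\lfloor k/2\rfloor}$. Each site then serves at most two levels, and level $k$ has $\Omega(2^{kD-k/2})$ bits in every $(k+1)$-cell.

By Lemma~\ref{lem:load}, each of the patterns $x_k(t)$, $y$, $z(j)$, and $x_{k+1}(j)$ has $O(2^{k(D-1)})$ defects in such a cell. A list of their positions takes $O((k+1)2^{k(D-1)})$ bits. There is thus room for a constant number of recent lists, along with the activity flags and epoch numbers of recent boxes.

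Run level $k$ with one processor in each cell of side $R_k=\lambda_{k+1}^3$. Note that $R_k\le L$. The processor's share of the memory is $\Omega(\lambda_{k+1}^{2D})$ bits. This is enough for Gaussian elimination in steps 2 and 4, whose systems have $O(\lambda_k^D)$ unknowns.

\textbf{Locality.} Whether a box belongs to a compact group, and to which one, depends only on the flags within distance $\lambda_{k+1}$ and within five $(k+1)$-ticks. Each processor solves the system of every compact group whose search region meets its cell, and it writes only inside its cell. The rule for choosing a solution depends only on the group, so neighboring processors agree.

Each site keeps the local description of the last few epochs, and correction registers indexed by the epoch number modulo $8$. Processors toggle these registers to record data corrections, and measurement corrections at switches. The other measurement corrections do not enter $\hat f$. Each site also computes its own entries of $x_0$, since $\tau_0$ is a constant.

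\textbf{Timing.} A binary counter with carries moving one site per round gives each processor a pulse every $\tau_k$ rounds. It fits on $O(\kappa)$ tapes. By Lemma~\ref{lem:access}, the work due in one $k$-tick takes $(\kappa R_k)^{O(1)}$ rounds, with an exponent independent of $\kappa$. For large $\kappa$, this is less than $\tau_k=\lambda_{k+1}^\kappa$ for every $k$.

Every level thus keeps pace with its input. It follows a fixed schedule and reads only lists that are already complete. Level $k$ adds a delay of $O(\tau_{k+1})$. These delays grow geometrically, so each stream lags by only a constant number of its own ticks.

\textbf{Final stage.} The processors of level $K-1$ can count periods, because $R_{K-1}\ge2^K\ge\log_2L$. For each check, they record the sum of $x_K$ over the period and whether any defect occurred. They use per-site registers indexed by the period number modulo $4$.

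Give each patch a processor in a cell of side $L$ that meets it, together with a constant number of bits at each site of that cell. One of the two processors acts for a joined pair. Once per period, it reads and clears the registers of a completed period and updates $s^-$ and $s^+$. When a checkpoint arrives, it solves \eqref{eq:junction}. By Lemmas~\ref{lem:shift} and~\ref{lem:access}, this fits in its memory and takes fewer than $L^\kappa$ rounds for large $\kappa$.
\end{proof}

\section{Bounds on logical error rates}\label{sec:memory}

In this section, we prove the main error bound and apply it to quantum memories.

\subsection{General decoding problems}

\begin{theorem}[exponential error suppression]\label{thm:main}
There are constants $c,p_*>0$ such that the following holds for every $\zeta>0$ and all $L\ge L_0(\zeta)$. Consider a decoding problem with $n$ patches, and let $L^\zeta\le\ell\le L/2$. Suppose the noise is $p$-bounded with $p<p_*$ and lasts $T\ge1$ rounds. Then, outside an event that depends only on $N$ and has probability at most
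\[
nT\,(p/p_*)^{c\ell},
\]
the residual error $\bar f+\hat f$ is a sum of $\ell$-small cycles.
\end{theorem}

\begin{proof}
For each patch and each epoch $i$, define a \emph{window} $W$ consisting of the sites within distance $2L$ of the patch during epochs $i-1,\dots,i+2$. It has $L^{O(1)}$ points. Let $c=1/(16C_1)$, and let the exceptional event be that $|N(W)|\ge c\ell$ for some window. At most $5nT$ windows meet the noisy rounds. By Lemma~\ref{lem:tail}, the event has probability at most $10nT(C_ap)^{c\ell}$. Since $c\ell\ge1$ for large $L$, we may take $p_*=1/(10C_a)$.

Suppose the event does not occur. A cycle discarded in Theorem~\ref{thm:damage} has diameter at most $\lambda_K<\ell$ and spans at most $8\tau_K<T_*$ rounds, so its epoch chain is $\ell$-small. It remains to show that the final stage finds $\bar g_K$ up to $\ell$-small cycles.

Fix a unit and an epoch. Every fault of $g_K$ that affects the unit during this epoch has its witness in one fixed window. It therefore comes from a component contained in $N(W)$, which has fewer than $L$ points. Each point is a witness for at most nine $K$-ticks. So these faults occupy fewer than $9L$ ticks, and their defects occupy fewer than $10L$ ticks.

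An epoch has $16L$ periods, so the checkpoint exists. It contains $L^\kappa/\tau_K\ge9L$ ticks, so it contains a tick in which $g_K$ has no fault on the unit. Choose such a tick and call it the \emph{cut}. The decoder does not know the cut. However, the checkpoint has no defects, so the sums $s^\pm$ are the same as if they were taken from or up to the cut.

Now consider \eqref{eq:junction}. Let $e^-$ be the sum of the data faults of $g_K$ on $U$ after the cuts of epoch $i$. Let $e^+$ be their sum before the cuts of epoch $i+1$, and let $\mu$ consist of the measurement faults at the switch. There are no measurement faults at the cuts, so summing \eqref{eq:boundary} shows that $u=(e^-,\mu,e^+)$ solves \eqref{eq:junction}. By Theorem~\ref{thm:damage}, the support of $u$ has width at most
\[
\sum_{A\subseteq N(W)}\width(g_K^A)\le C_1|N(W)|<\ell/16,
\]
where $W$ is the window of epoch $i$ and a patch of $U$. By Lemma~\ref{lem:shift}, the recorded answer differs from $u$ by a sum of kernel vectors supported in cubes of side $\ell$. These are $\ell$-small cycles. Summing $u$ over all switches and units gives $\bar g_K$, which completes the proof.
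\end{proof}

\subsection{Memory lifetimes}

Consider stabilizer codes on a $D$-dimensional lattice of side $L$, with $D\ge2$ and open or periodic boundaries. We call a family \emph{local} if the number of qubits and generators per site, and the diameter of each generator, are bounded. A length $\ell$ is \emph{correctable} if no cube of side $\ell$ supports a non-trivial logical operator.

A memory experiment starts in a code state and runs $T$ noisy rounds. As usual, it ends with one perfect round. The decoder then runs for $\poly(L)$ more rounds with no input. The experiment fails unless the total error times the total correction is a stabilizer, up to a phase.

\begin{corollary}[exponential lifetime]\label{cor:memory}
Consider a local family with a correctable length $\ell$ satisfying $L^{\Omega(1)}\le\ell\le L$. It has a bounded-range decoder with $O(1)$ bits per site such that, for $p<p_*$ and large $L$,
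\[
\Pr[\textup{failure}]\le T\,(p/p_*)^{c\ell}.
\]
Here $c,p_*>0$ depend only on $D$ and the locality bounds. The hypothesis holds whenever the distance satisfies $d\ge L^{\Omega(1)}$. In that case, one may take $\ell=\Omega(d)$ if $D=2$. For translation-invariant topological codes, one may take $\ell=\Omega(L)$.
\end{corollary}

\begin{proof}
Group the sites into blocks of bounded size, so that generators have range $1$ and the side length is a power of two. The blocks need not be equal. This changes $\ell$ and $p$ by constant factors, and we may decrease $\ell$ to at most half the side length. The memory is then a static decoding problem with one patch.

Only the sum of the data corrections over all epochs is needed, so the sites can use a single register and ignore epoch numbers. For an $\ell$-small cycle, $e(i)+e(i+1)$ has zero syndrome and lies in a correctable cube, so it is a stabilizer. Theorem~\ref{thm:main} now gives the bound.

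A cube containing fewer than $d$ qubits is correctable, so one may always take $\ell=\Omega(d^{1/D})$. In two dimensions, every square of side at most a suitable constant times $d$ is correctable~\cite{BPT}. Finally, a translation-invariant code is topological if every finitely supported Pauli operator on $\Z^D$ that commutes with all generators is a product of generators~\cite{Haah}. An undetectable operator in a cube of side $L-O(1)$ on the torus lifts to such an operator, and is therefore a stabilizer.
\end{proof}

The exponent is optimal up to a constant factor whenever $\ell=\Omega(d)$. To see this, let $X$ and $Z$ errors occur independently with probability $p\le1/2$. Adding a fixed logical operator of weight $d$ in the first round leaves all measurement outcomes unchanged. It maps each successful history to a distinct failing history that is at least $p^{2d}$ times as likely. Every decoder therefore fails with probability at least $p^{2d}/2$.

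\section{Local fault-tolerant quantum computation}\label{sec:ftqc}

In this section, we apply Theorem~\ref{thm:main} to the architecture of SBL~\cite[Sec.~8.4]{SBL}, a line of folded surface-code patches of distance $d$. Its primitives are preparation of $|0\rangle$ and $|+\rangle$, transversal readout, the transversal Hadamard gate, lattice-surgery merges and splits~\cite{Horsman}, and injection of a state from a corner qubit~\cite{Li}. We keep these quantum operations and change only their timing and decoding. As in that work, an external controller sends instructions and receives logical outcomes, and it does no decoding of surface-code syndromes.

\subsection{The decoding problem}

We perform primitives only at switches. A pair of patches is merged at the start of an odd epoch and split at its end. A patch that has been read out stays idle for an epoch before it is reused. We choose $L=\Theta(d)$ so that a merged pair has diameter at most $L$.

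There is one row for each position at which a check is ever measured, including the seams. Defects are defined in the standard way~\cite[Secs.~6.4, 6.6, 6.7, 8.1, 8.2]{SBL}. Three conventions put them in the form \eqref{eq:boundary}.
\begin{enumerate}
\item During an epoch in which a check is not measured, its row has a single entry, in a private \emph{absorbing} column.
\item A check is sealed at a switch if its first value is fixed by the prepared product state, or if its last value is reconstructed from readout.
\item A check has no defect in a round in which it has no outcome, or in which its outcome is intrinsically random. We add the fictitious faults that make \eqref{eq:boundary} hold in these rounds.
\end{enumerate}
For example, an error in a random first outcome is accompanied by a measurement fault and an absorbing fault in the preceding round. An error in measuring out a seam qubit is recorded in the last merged round, as a data fault together with measurement faults on its checks. All such faults lie next to physical ones. The checks of a planar patch, merged or not, are independent, so every $H_t$ is surjective. Definition~\ref{def:problem} therefore applies.

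We use two standard facts about these primitives~\cite{DKLP,Horsman,SBL}.

\textbf{Logical outcomes are linear.} Each logical outcome and frame update is a parity of outcomes recorded at switches. Within an epoch we may fix one representative of each logical operator, so the effect of the faults is a linear function of $\bar f$. The processor of the patch subtracts the same function of $\hat f$. This requires only parities of a constant number of bits per site, as in Ref.~\cite[Secs.~7.5, 8.3]{SBL}.

\textbf{Logical errors join distinct boundaries.} In each CSS sector, faults are the edges of a graph, and a fault with one defect ends on a boundary. A cycle is a sum of closed loops and of paths between boundaries. Across a single switch, only a path between distinct boundaries can act logically. The two sides that face a seam count as one boundary together with the idle seam checks. The whole boundary counts as one in a sector that is prepared with random outcomes or abandoned at readout.

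Apart from injection, distinct boundaries lie on opposite sides of a patch, at distance $\Omega(d)$. Folding is two-to-one, so a path of diameter $s$ in the folded geometry has diameter $O(s+1)$ before folding. For $\ell$ a sufficiently small constant times $d$, it follows that $\ell$-small cycles have no logical effect away from injections.

At an injection, the checks with random first outcomes fill a triangle. This triangle contains one of the two relevant sides of the patch, and it meets the other at the injection qubit at an angle of $45^\circ$. A small cycle can act logically only by joining the latter side to the triangle~\cite[Sec.~6.7]{SBL}. It then contains a measurement fault at the switch. If its diameter is $s$, it lies within distance $O(s+1)$ of the injection qubit. Its effect is a Pauli error on the injected state.

\subsection{State injection}

We fix the places and times of all injections in advance. Any two are separated by a sufficiently large constant number of patches or of epochs.

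\begin{lemma}[injection errors]\label{lem:inject}
There is a constant $C_2$ such that the following holds for small $p$. Each injection has an event, depending only on $N$, such that any $j$ given events all occur with probability at most $(C_2p)^j$. The injected state is correct unless its event or the exceptional event of Theorem~\ref{thm:main} occurs.
\end{lemma}

\begin{proof}
Let $o$ be the spacetime location of the injection. Suppose a cycle discarded at level $k$ acts on the injected state. By Theorem~\ref{thm:damage}(a) and the geometry just described, $N_k$ has a point within $\delta_{k+1}$-distance $O(1)$ of $o$. A fault in preparing the unencoded state has the same consequence with $k=0$.

Suppose instead that a cycle left by the final stage acts on the state. Then the vector $u$ in the proof of Theorem~\ref{thm:main} is non-zero, since the algorithm returns zero on input zero. So $N_K$ meets the corresponding window $W$.

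In either case, Lemma~\ref{lem:tree} shows that $N$ contains a tree from a fixed family $\mathcal F_o$. We take this as the event. Since $\log V_{k+1}=O(2^k)$ and $\log|W|=O(2^K)$, there is a constant $C'$ with
\[
\sum_{S\in\mathcal F_o}p^{|S|}\le\sum_{k<K}O(V_{k+1})(Cp)^{2^k}+|W|(Cp)^{2^K}\le\sum_{k\ge0}(C'p)^{2^k}\le2C'p .
\]
All these trees lie within $O(L)$ sites and $O(1)$ epochs of $o$. Trees from different injections are therefore disjoint, and a union bound over one tree per injection gives the lemma with $C_2=2C'$.
\end{proof}

\subsection{Threshold theorem}

\begin{theorem}[local computation with exponential suppression]\label{thm:ftqc}
There are constants $c,p_*>0$ such that the following holds for all sufficiently large $d$. Consider a nearest-neighbor Clifford$+T$ circuit on a line, whose width times depth is $G$. It can be executed in two dimensions on distance-$d$ surface codes, with $\poly(d)$ overhead in space and time, using a local decoder with $O(1)$ bits per site. Under $p$-bounded Pauli and measurement noise with $p<p_*$, the probability of a logical error is at most
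\[
G\,(p/p_*)^{cd}.
\]
\end{theorem}

\begin{proof}
Outside the exceptional event of Theorem~\ref{thm:main}, all preparations, readouts, Hadamard gates, and lattice-surgery CNOT gates are exact. Their outcomes are known after a constant number of epochs, and the controller waits for them. It remains to supply $S$ and $T$ gates. We use a form of distillation~\cite{BK} that corrects errors and needs no postselection.

A gate of \emph{order} $0$ is teleported using one injected state. For an $S$ gate of order $j+1$, encode the logical qubit in the seven-qubit Steane code, with one patch per code qubit. Apply an $S$ gate of order $j$ to each code qubit, correct errors, and unencode. For a $T$ gate, do the same with the fifteen-qubit Reed--Muller code. In each code the transversal gate implements the inverse of the desired gate, and conjugation by $X$ turns this into the gate itself up to a phase. Encoding and error correction use only the exact primitives.

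Both codes have distance three, so a gate of order $j+1$ is exact unless at least two of its constituents are wrong. A wrong gate of order $j$ therefore requires one of at most $\binom{15}{2}^{2^j}$ fixed sets of $2^j$ injections to be entirely wrong. By Lemma~\ref{lem:inject}, the corresponding event has probability at most $(105\,C_2p)^{2^j}$.

Take $j=\lceil\log_2d\rceil$, so that this probability is at most $(105\,C_2p)^d$. The $S$ correction needed in each teleported $T$ gate is itself performed at order $j$. The resulting overhead is $\poly(d)$. We carry out every injection whether or not its state is used, so the injections are fixed in advance. All the bad events depend only on $N$, and so the bounds also hold when other primitives are chosen adaptively.

Adding the probabilities gives $G\poly(d)\,(O(p))^{\Omega(d)}$. Decreasing $p_*$ absorbs the polynomial factor.
\end{proof}

\end{document}
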